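# Localising the Łoś–Tarski Theorem without Disjoint Unions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez proved that a hereditary class of finite structures closed under disjoint unions satisfies preservation under extensions if and only if its neighbourhoods do. We replace closure under disjoint unions by a much weaker condition: every structure of large diameter has one ball that can be added to it as a new component.

On minor-closed classes of graphs this condition is necessary, and we determine exactly when each of the two steps of Lopez's proof scheme succeeds. This classifies the minor-closed classes that satisfy the Łoś–Tarski Theorem. The criterion is combinatorial, is decidable from the excluded minors, and forces bounded treewidth.

## 1. Introduction

**Preservation theorems.** A class $\mathcal C$ of structures satisfies *preservation under extensions* if every first-order sentence preserved under extensions over $\mathcal C$ is equivalent over $\mathcal C$ to an existential sentence. The Łoś–Tarski Theorem says that the class of all structures does. The property fails for finite structures [T] and for finite graphs [CF].

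Atserias, Dawar and Grohe [ADG] established it for hereditary classes of bounded degree closed under disjoint unions, and for the graphs of treewidth at most $k$. They refuted it for planar graphs. Dawar and Eleftheriadis [DE] showed that even homomorphism preservation fails on planar graphs, and on a monotone class of treewidth 3 closed under disjoint unions. Eleftheriadis [E] gave a sufficient condition for dense classes. The locality arguments in these papers assume closure under some form of sum. To our knowledge, no necessary and sufficient condition was known for minor-closed classes.

**Locality.** Let $\Gamma(A)$ be the Gaifman graph of $A$, and let $N_A(\bar a,r)$ be the substructure induced by the elements at distance at most $r$ from $\bar a$. Put
$$\operatorname{Balls}(\mathcal C,r,k)=\{N_A(\bar a,r)\mid A\in\mathcal C,\ \bar a\in A^k\}.$$
We say that $\mathcal C$ satisfies preservation under extensions *locally* if all these classes satisfy it. A sentence $\exists\bar x\,\tau(\bar x)$ is *existential local* if, for some $r$, the truth of $\tau(\bar a)$ depends only on $N_A(\bar a,r)$. A class is *localisable* if every sentence preserved under extensions over it is equivalent over it to an existential local sentence.

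Lopez [L, Section 6] proceeds in two steps. First, hereditary classes closed under disjoint unions are localisable. Second, on a hereditary class, preserved existential local sentences are existential as soon as preservation holds locally. He concludes that, under these closure assumptions, preservation under extensions holds if and only if it holds locally. He also shows that closure under disjoint unions cannot simply be dropped.

### 1.1. Contributions

#### 1.1.1. Duplicating one ball

Call a ball $N_A(x,r)$ *full* if some element lies at distance exactly $r$ from $x$. A class $\mathcal C$ is *duplicable* if for every $r$ there is $D$ with the following property: every $A\in\mathcal C$ with two elements at distance exactly $D$ has a full ball $X$ of radius $r$ such that $A\uplus X\in\mathcal C$.

Hereditary classes closed under disjoint unions are duplicable, with $D=r$. So are many others, such as the graphs embeddable in a fixed surface.

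**Theorem 1.1 (Local preservation under extensions).** *Let $\mathcal C$ be a duplicable hereditary class of finite structures. Then $\mathcal C$ is localisable, and it satisfies preservation under extensions if and only if it does so locally. If $\mathcal C$ is closed under disjoint unions, it suffices to test the classes $\operatorname{Balls}(\mathcal C,r,1)$.*

#### 1.1.2. Exact conditions for minor-closed classes

A *chain* consists of the following data.

- A graph $G$ with a matching $M=\{u_1v_1,\dots,u_wv_w\}$, where $w\ge1$.
- A connected graph $B$ with $w$ disjoint paths, the *rails*. The $i$-th rail runs from $a_i$ to $b_i$ and may be a single vertex.
- A set $S\subseteq V(G)$ of *apices*, disjoint from $M$, and a set of edges between $B$ and $S$ that covers $S$.

For $n\geq1$, the graph $G_n$ places $n$ copies of $B$ in series. It is obtained from $G-M$ by adding copies $B^1,\dots,B^n$, each with its edges to $S$, and the $n+1$ matchings
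$$\{u_ia_i^1\}_i,\qquad \{b_i^ja_i^{j+1}\}_i\quad(1\le j<n),\qquad \{b_i^nv_i\}_i .$$
The graph $G^+$ places one copy on the side. It is $G$ together with a copy of $B$ and its edges to $S$.

The chain is *bad* for $\mathcal C$ if all $G_n$ belong to $\mathcal C$ but $G^+$ does not.

**Theorem 1.2 (Minor-closed classes).** *Let $\mathcal C$ be a proper minor-closed class of graphs.*

1. *$\mathcal C$ is localisable if and only if it is duplicable, if and only if it has no bad chain without apices.*
2. *$\mathcal C$ satisfies preservation under extensions locally if and only if it has no bad chain with apices. In that case $\mathcal C$ has bounded treewidth.*
3. *$\mathcal C$ satisfies preservation under extensions if and only if it has no bad chain. Equivalently, $\mathcal C$ is duplicable and satisfies preservation under extensions locally.*

*Each of these preservation properties passes from $\mathcal C$ to the class $\mathcal C_\sigma$ of $\sigma$-structures with Gaifman graph in $\mathcal C$, for every finite relational signature $\sigma$.*

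Thus the hypothesis of Theorem 1.1 is the weakest possible on minor-closed classes, and the two steps of [L] correspond to the two kinds of chain.

#### 1.1.3. Consequences

Together with the case of all graphs [CF], Theorem 1.2 shows that preservation under extensions fails on *every* minor-closed class of unbounded treewidth. It also fails on the graphs of pathwidth at most $k$, for each $k\ge2$. It holds on the graphs with a feedback vertex set of size at most $k$.

**Theorem 1.3 (Decidability).** *Given a finite set $\mathcal F$ of graphs, one can decide whether the $\mathcal F$-minor-free graphs satisfy preservation under extensions.*

Several ingredients come from earlier work. Hiding a deletion among extra disjoint pieces, and encoding parameters by new relations, go back to [AG, ADG]. Our counterexamples have the shape of Tait's [T], and two vertices joined to a long path or cycle already underlie the planar counterexamples [ADG, DE]. Pumping between linked separations is a technique of Lagergren [La].

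## 2. Minimal models and balls

All structures are finite and relational. We write $A\equiv_q A'$ when $A$ and $A'$ agree on all sentences of quantifier rank at most $q$. A model is *minimal* if no proper induced substructure is a model.

**Fact 2.1 (Minimal models; [ADG], [L, Section 6.1]).** *Let $\varphi$ be preserved under extensions over a hereditary class $\mathcal C$. Over $\mathcal C$, it is equivalent to an existential sentence if and only if its minimal models have bounded size. It is equivalent to an existential local sentence if and only if they all lie in a single $\operatorname{Balls}(\mathcal C,r,k)$.*

The next lemma isolates two arguments of [L]. Let $\varphi^{r,k}$ say that $N(\bar x,r)\models\varphi$ for some $k$-tuple $\bar x$.

**Lemma 2.2 (Passing to balls).** *Let $\mathcal C$ be hereditary and let $\mathcal B=\operatorname{Balls}(\mathcal C,r,k)$.*

*(a) If $\varphi$ is preserved under extensions over $\mathcal B$, then $\varphi^{r,k}$ is preserved over $\mathcal C$, agrees with $\varphi$ on $\mathcal B$, and has its minimal models in $\mathcal B$.*

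*(b) If $\varphi$ is equivalent over $\mathcal B$ to an existential sentence, then every model of $\varphi$ in $\mathcal B$ contains an induced model of bounded size.*

*Proof.* (a) If $A$ is induced in $A'$, then $N_A(\bar a,r)$ is induced in $N_{A'}(\bar a,r)$, and both lie in $\mathcal B$. Moreover, $N_A(\bar a,r)$ equals its own $r$-neighbourhood of $\bar a$. The three assertions follow.

(b) Let $A=N_A(\bar a,r)$ be a model. Keep $\bar a$ and witnesses for the existential sentence. For each witness, also keep the at most $r$ tuples along a shortest path to $\bar a$. The induced substructure has bounded size, lies in $\mathcal B$, and satisfies the existential sentence. ∎

For $S\subseteq A$ and $X\subseteq A\setminus S$, let $A\oplus_S X$ be $A$ together with a fresh copy of $X$. The copy is related to $S$ exactly as $X$ is, and no tuple meets both the copy and $A\setminus S$. Thus $A\oplus_\emptyset X=A\uplus A[X]$. The Gaifman graph of $A\oplus_SX$ is a subgraph of $\Gamma(A)\oplus_SX$.

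## 3. Localising without disjoint unions

**Lemma 3.1 (Shrinking).** *For every signature and all $q\geq 1$, $s\ge 0$, there is $R$ such that the following holds for all $A$ and all $S\subseteq A$ with $|S|\le s$.*

*(a) If $\Gamma(A)-S$ has more than $R$ components, then $A\equiv_qA'$ for a proper induced substructure $A'$ of $A$.*

*(b) If $X$ is a full ball of radius at least $R$ in $\Gamma(A)-S$, then $A\oplus_SJ\equiv_qA'$ for some $J\subseteq X$ and a proper induced substructure $A'$ of $A$.*

*Proof.* We first remove $S$. Enumerate it, and let $A^S$ be the structure on $A\setminus S$ with one relation for each symbol and each way of filling some, but not all, of its positions with elements of $S$. Then $\Gamma(A^S)=\Gamma(A)-S$ and $(A\oplus_SJ)^S=A^S\uplus A^S[J]$.

If two structures agree on $S$ and their translations are $\equiv_q$, then they are $\equiv_q$: in the Ehrenfeucht–Fraïssé game, answer a move in $S$ by the same element. So we may assume $S=\emptyset$.

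(a) Among sufficiently many components, $q+1$ are pairwise $\equiv_q$. Delete one of them.

(b) By Gaifman's theorem [G], the $\equiv_q$-class of a structure is determined by finitely many sentences of the form
$$\theta=\exists y_1\dots y_h\ \bigwedge_{i<j}d(y_i,y_j)>2\rho\ \wedge\ \bigwedge_i\psi(y_i),$$
where $\psi(y)$ depends only on the $\rho$-ball of $y$. Let $m$ bound all the $h$, and let $\rho_0$ bound all the $\rho$. Call an element satisfying $\psi$ a *witness* for $\theta$.

Let $x$ be the centre of $X$, and let *layer* $i$ consist of the elements at distance $i$ from $x$. Layers $0,\dots,R$ are non-empty. Let $A(i,j)$ be the substructure induced by the layers strictly between $i$ and $j$.

Colour each pair $i<j$ of multiples of $2\rho_0+2$ in $[0,R]$ by the set of sentences $\theta$ that have a witness in the structure $A(i,j)$. For large $R$, Ramsey's theorem gives a homogeneous set $i_0<\dots<i_{m+2}$.

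Let $A'$ be $A$ without the layers $i_1,\dots,i_{m+1}$. Let $J$ be the union of the $m$ strips $A(i_1,i_2),\dots,A(i_m,i_{m+1})$. A tuple meets at most two consecutive layers, so each strip is a union of components of $A'$. We compare $A'$ and $A\uplus A[J]$ on each $\theta$.

If $\theta$ belongs to the common colour, each of the $m$ strips contains a witness. Hence $\theta$ holds in both structures.

Otherwise, no structure $A(i_a,i_b)$ has a witness, and in particular the copy of $J$ has none. Call an element of $A$ *central* if its layer lies in $[i_1-\rho,\,i_{m+1}+\rho]$. The $\rho$-ball in $A$ of a central element is also its $\rho$-ball in $A(i_0,i_{m+2})$. The $\rho$-ball in $A'$ of a central element of $A'$ is its $\rho$-ball in some $A(i_a,i_{a+1})$. So no central element is a witness in $A$ or in $A'$.

Every other element belongs to $A'$ and has the same $\rho$-ball in $A$ and in $A'$. The two structures therefore have the same witnesses, with the same $\rho$-balls. Since $d(y,y')>2\rho$ means that these balls are disjoint, they agree on $\theta$. ∎

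**Corollary 3.2 (Shape of minimal models).** *Let $\varphi$, of rank at most $q$, be preserved under extensions over a hereditary class $\mathcal C$. Let $A\in\mathcal C$ be a minimal model and let $|S|\le s$. Then $\Gamma(A)-S$ has at most $R$ components, and $A\oplus_SX\notin\mathcal C$ for every full ball $X$ of radius at least $R$ in $\Gamma(A)-S$.*

*Proof.* The first assertion is Lemma 3.1(a). If $A\oplus_SX\in\mathcal C$, then $A\oplus_SJ$ lies in $\mathcal C$ and extends $A$. It therefore satisfies $\varphi$, and so does $A'$. This contradicts minimality. ∎

*Proof of Theorem 1.1.* Let $\varphi$, of rank $q$, be preserved over $\mathcal C$. Take $R$ for $q$ and $s=0$, and take $D$ from duplicability at radius $R$. By Corollary 3.2, a minimal model has at most $R$ components, each of diameter less than $D$. It therefore lies in $\operatorname{Balls}(\mathcal C,D,R)$, and $\mathcal C$ is localisable by Fact 2.1.

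If preservation holds locally, Lemma 2.2(b) bounds the size of these minimal models, so it holds over $\mathcal C$. The converse is Lemma 2.2(a).

Finally, suppose that $\mathcal C$ is closed under disjoint unions and that preservation holds over $\operatorname{Balls}(\mathcal C,D,1)$. Write a minimal model as $X\uplus Y$, with $X$ a component and $Y$ possibly empty. The property "$Z\uplus Y\models\varphi$" of a structure $Z$ is invariant under $\equiv_q$. It is thus defined by one of finitely many sentences of rank $q$.

That sentence is preserved under extensions over $\mathcal C$, and $X\in\operatorname{Balls}(\mathcal C,D,1)$ is a minimal model of it. Lemma 2.2(b) bounds $|X|$. There are at most $R$ components, so we are done. ∎

**Example 3.3 (Surfaces).** Let a graph embed in a surface of Euler genus $g$. Among $g+1$ disjoint balls one is planar, by additivity of the Euler genus, and a copy of it can be drawn inside a face. A long shortest path supplies that many disjoint full balls.

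The graphs of degree at most $d$ embeddable in a fixed surface thus form a duplicable class. Each of its classes of balls is finite, so it satisfies preservation under extensions. In general it is not closed under disjoint unions.

## 4. Failure along a bad chain

In this section and the next, $\mathcal C$ is a minor-closed class of graphs.

**Lemma 4.1 (From a bad chain to a sentence).** *Suppose that $\mathcal C$ has a bad chain. Then there are a sentence $\varphi$ preserved under extensions over $\mathcal C$ and models $H_1,H_2,\ldots\in\mathcal C$ of $\varphi$ such that the least size of an induced subgraph of $H_n$ satisfying $\varphi$ tends to infinity. If the chain has no apices, the $H_n$ have bounded degree. If it has apices, they lie in a single $\operatorname{Balls}(\mathcal C,r,k)$.*

We shall construct graphs $H_n\in\mathcal C$ of increasing size and sentences $\alpha,\beta$ with three properties.

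- **(P1)** $\alpha$ is preserved under taking subgraphs and holds in every $H_n$.
- **(P2)** A graph of $\mathcal C$ satisfying $\alpha$ satisfies $\beta$ if and only if it contains some $H_n$ as a subgraph.
- **(P3)** Each $H_m$ is a subgraph of only finitely many $H_n$.

Then $\varphi=(\alpha\to\beta)$ is preserved under extensions over $\mathcal C$ and holds in every $H_n$. A subgraph of $H_n$ satisfying $\varphi$ contains some $H_m$, so (P3) gives the required growth.

Contracting rails shows that $G$ is a minor of $G_1$, and that $G_n$ is a minor of $G_{n+1}$. We use three consequences.

- **(O1)** The chain stays bad if we replace $G$ by $G_j$, with $j\geq2$, and $M$ by the matching between the first two copies.
- **(O2)** Subdividing edges of the $n+1$ matchings of $G_n$ yields a graph of $\mathcal C$. To see this, insert further copies of $B$, keep only their rails, and contract these to the desired lengths.
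- **(O3)** No graph of $\mathcal C$ contains such a subdivision together with a disjoint copy of $B$ attached to $S$ as in the chain. It would have $G^+$ as a minor.

### 4.1. Plain chains

Suppose first that all vertices of some rail have degree 2 in $G_1$. As $B$ is connected and its edges cover $S$, we have $w=1$ and $S=\emptyset$, and $B$ is a path, say on $k$ vertices. By (O1) we may assume that the ends $u,v$ of $M$ have degree 2 in $G$.

Let $F=G-uv$, and let $h$ be the number of vertices of degree at least 3 in $F$. Obtain $H_n$ from $G$ by replacing $uv$ with a path with $k+n-1$ inner vertices. These graphs have bounded degree and lie in $\mathcal C$ by (O2).

The sentence $\alpha$ says that at most $h$ vertices have degree at least 3, so (P1) holds. Given an injective homomorphism $g\colon F\to H$, call a path on $k$ vertices in $H-g(F)$ *free*. The sentence $\beta$ says that, for some $g$:

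- $g(u)$ is adjacent to an end of a free path;
- every vertex of a free path has degree 2, and has no neighbour in $g(F)$ other than $g(u)$ and $g(v)$.

Under $\alpha$, the vertices $g(u)$, $g(v)$ and all vertices outside $g(F)$ have degree at most 2. If $\beta$ holds, the component of $H-g(F)$ next to $g(u)$ is therefore a path on at least $k$ vertices. Exactly two edges leave it, and each of $g(u),g(v)$ can receive only one. So $H$ contains some $H_n$.

Conversely, let $H\in\mathcal C$ satisfy $\alpha$ and contain $H_n$. The inner vertices of the long path have degree exactly 2 in $H$, so they form a component of $H-g(F)$. By (O3), no other component contains a free path. Hence $\beta$ holds, which proves (P2).

For (P3), deleting $|V(H_m)|$ vertices from $H_n$ leaves a path on $k$ vertices when $n$ is large. By (O3), such an $H_n$ cannot contain $H_m$.

### 4.2. All other chains

Now every rail has a vertex of degree at least 3 in $G_1$.

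**Normalisation.** Replace $B$ by three consecutive copies of itself. On each resulting rail, delete the vertices before the first, and after the last, vertex of degree at least 3 in $G_3$. The new graph $B$ is connected and contains the old one, with its edges to $S$. The new $G_n$ is a minor of the old $G_{3n}$. So the chain is still bad, and all $a_i,b_i$ now have degree at least 3 in $G_1$.

Let $\Delta$ be the largest degree in $G_1$ of a vertex outside $S$. By (O1) with $j>\Delta$, we may assume that all $u_i,v_i$ have degree at least 3 in $G$, and that every apex has degree greater than $\Delta$ in $G-M$. This does not change $\Delta$.

**The graphs $H_n$.** Let $c=|V(G)|+|V(B)|$, and put
$$\ell(i,e)=3c\,(3w+3i+e)\qquad(1\le i\le w,\ e\in\{0,1,2\}).$$
These numbers exceed $c$ and differ pairwise by more than $2c$. The largest is less than twice the smallest.

Number the matchings of $G_{3n}$ from $0$ to $3n$. Obtain $H_n$ by replacing the $i$-th edge of matching $j$ with a path of length $\ell(i,j\bmod3)$, called a *link* of *type* $(i,j\bmod3)$. By (O2), $H_n\in\mathcal C$. The *nodes* of $H_n$ are the copies $B^j$ and the graph $G-M-S$.

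The apices are exactly the vertices of degree greater than $\Delta$ in $H_n$. If there are none, the degrees are bounded. If there are some, every vertex is within bounded distance of $V(G)$. This gives the last two assertions of Lemma 4.1.

**Claim 4.2.** *A path of length $\ell(i,e)$ in $H_n-S$ whose ends have degree at least 3 in $H_n$ is a link of type $(i,e)$.*

*Proof.* The path consists of whole links and of paths inside nodes, each of the latter shorter than $c$. By the choice of lengths it contains exactly one link. The length of that link is within $2c$ of $\ell(i,e)$, so it equals $\ell(i,e)$, and the link is the whole path. ∎

**Cells.** Let $\Pi$ be the subgraph of $H_1$ formed by $S$, the three copies of $B$ with their edges to $S$, and all links with their ends. Its *entry* is the tuple $(u_i)_i$, and its *exit* is $(b_i^3)_i$. Its *body* consists of the three copies of $B$ and the inner vertices of the links numbered $0,1,2$.

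Fix an enumeration of $S$. In any graph $H$, let $\bar s$ be a tuple of $|S|$ distinct vertices of degree greater than $\Delta$. An *$\bar s$-cell* is an injective homomorphism $f\colon\Pi\to H$ that sends $S$ to $\bar s$, and sends all $u_i,v_i$ to vertices of degree at least 3. The entry, exit and body of a cell are the images of those of $\Pi$. Two cells are *alike* if they have the same entry, the same exit, and the same body as a set.

Shifting $\Pi$ along $H_n$, three copies at a time, gives $n$ *standard* cells. Their bodies are disjoint.

**Claim 4.3.** *Every cell of $H_n$ maps the three copies of $B$ onto those of a standard cell, and the two cells are alike.*

*Proof.* The tuple $\bar s$ enumerates $S$, so $f$ maps $\Pi-S$ into $H_n-S$. By Claim 4.2, it maps each link onto a link of the same type.

Fix $h\in\{1,2,3\}$. The set $f(B^h)$ is connected and too small to contain a link. Hence all $f(a_i^h)$ and $f(b_i^h)$ lie in one node. This node is incident with links of both residues $h-1$ and $h$ modulo 3. The node $G-M-S$ sees only residue 0, so the node in question is some $B^j$ with $j\equiv h \pmod 3$.

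The $2w$ links at $B^j$ have distinct types, so they are the images of the $2w$ links at $B^h$. It follows that $f(a_i^h)=a_i^j$ and $f(b_i^h)=b_i^j$. By injectivity, $f(B^h)$ avoids the inner vertices of these links. It is thus contained in $B^j$, and equal to it by counting.

The three nodes so obtained are joined by links of residues 1 and 2, so they are consecutive. The claim follows. ∎

**The sentences.** The sentence $\alpha$ says that, for every $\bar s$, any two $\bar s$-cells whose bodies meet are alike. A violation persists in supergraphs, since we only use lower bounds on degrees. With Claim 4.3, this gives (P1).

Let $F$ be $H_n$ without the standard bodies. It does not depend on $n$: it is $G-M$ with a pendant path at each $v_i$. Let $v_i'$ be the free end of that path.

Given an injective homomorphism $g\colon F\to H$, call a $g(S)$-cell *free* if its body avoids $g(F)$. The sentence $\beta$ says that, for some $g$:

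- $(g(u_i))_i$ is the entry of a free cell;
- the exit $\bar y$ of every free cell is the entry of a free cell, or else $y_i$ is adjacent to $g(v_i')$ for every $i$.

*Proof of (P2).* Suppose that $\alpha$ and $\beta$ hold. Starting from $(g(u_i))_i$, follow free cells $f_1,f_2,\dots$, each entered at the exit of its predecessor. Stop when an exit is matched to $(g(v_i'))_i$.

The bodies of these cells are disjoint. Otherwise, take $j<k$ such that the bodies of $f_j$ and $f_k$ meet, with $j$ least. By $\alpha$, the two cells have the same entry. If $j=1$, this entry lies both in $g(F)$ and in the body of $f_{k-1}$, which is impossible. If $j>1$, the bodies of $f_{j-1}$ and $f_{k-1}$ meet, contrary to the choice of $j$.

As $H$ is finite, the process stops. Then $g(F)$ and the bodies form a copy of some $H_n$.

Conversely, let $H\in\mathcal C$ satisfy $\alpha$, and let $g\colon H_n\to H$ be an injective homomorphism. The images of the standard cells are free and satisfy the conditions in $\beta$. By (O3), the body of any free cell meets one of their bodies. By $\alpha$, the two cells are alike. So $\beta$ holds. ∎

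*Proof of (P3).* Let $g\colon H_m\to H_n$ be an injective homomorphism. It maps $S$ onto $S$, and maps a standard cell to a cell. By Claim 4.3, some node $B^j$ of $H_n$ carries a copy of $B$ attached to the tuple $g(S)$ as in the chain. Every $B^j$ then does, since all are attached to $S$ in the same way. If $3n>|V(H_m)|$, one of them avoids $g(H_m)$, contradicting (O3). ∎

This completes the proof of Lemma 4.1.

## 5. Finding bad chains

### 5.1. Crossings

**Lemma 5.1 (Unbounded treewidth).** *If $\mathcal C$ is proper and has unbounded treewidth, it has a bad chain with two apices.*

*Proof.* By the grid theorem [RS5], $\mathcal C$ contains all planar graphs. Draw a graph $F\notin\mathcal C$ in the plane, with crossings numbered $1,\dots,k$. Subdivide edges so that crossing $i$ involves two edges $x_iy_i$ and $u_iv_i$, and all these edges form a matching.

At crossing $i$, delete both edges and join $u_i$ to $v_i$ by a path with $n\geq1$ inner vertices, each adjacent to both $x_i$ and $y_i$. Doing this at every crossing gives a planar graph. Let $F(j,n)$ be this graph with one further common neighbour of $x_i$ and $y_i$ for each $i\le j$.

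Then $F(0,n)\in\mathcal C$, whereas $F(k,n)$ has $F$ as a minor. Choose the least $j$ such that $F(j,n_0)\notin\mathcal C$ for some $n_0$. Take $G=F(j-1,n_0)$ and $S=\{x_j,y_j\}$. Let $M$ be the last edge of the $j$-th path, and let $B$ be a single vertex adjacent to both apices.

The graph $G_n$ is a minor of $F(j-1,n_0+n)\in\mathcal C$, while $G^+=F(j,n_0)\notin\mathcal C$. ∎

### 5.2. Linked separations

A *separation* of $H$ is a pair $(U,W)$ of sets covering $V(H)$, with no edge between $U\setminus W$ and $W\setminus U$. Let $\mathcal X$ be a family of disjoint, non-empty, connected vertex sets.

A *sweep* of length $n$ is a sequence of separations $(U_j,W_j)_{0\le j\le n}$ such that, for each $j\geq1$, we have $U_{j-1}\subseteq U_j$ and $W_{j-1}\supseteq W_j$, and some member of $\mathcal X$ is disjoint from $U_{j-1}\cup W_j$. Its *order* is the largest size of a separator $Y_j=U_j\cap W_j$. It is *linked* if all $Y_j$ have the same size $p$ and $H[W_0\cap U_n]$ contains $p$ disjoint paths from $Y_0$ to $Y_n$. These paths then meet each $Y_j$ exactly once, in order.

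**Lemma 5.2 (Sweeps).** *For all $t,n$ there is $K$ such that, if $H$ has treewidth less than $t$ and $|\mathcal X|\ge K$, then $H$ has a linked sweep of length $n$ and order at most $t$.*

*Proof.* We first find a long sweep. Root a tree decomposition with bags of size at most $t$ and at most two children per node. For a node $z$, let $W_z$ be the union of the bags at or below $z$. Let $U_z$ be the bag of $z$ together with $V(H)\setminus W_z$. Let $\mu(z)$ count the members of $\mathcal X$ disjoint from $U_z$.

We have $\mu\ge K-t$ at the root and $\mu=0$ at the leaves. By connectivity, every inner node $z$ has a child $z'$ with $\mu(z')\ge\mu(z)/2-t$. Follow such children from the root $z_0$, and let $z_j$ be the first node with $\mu(z_j)<\mu(z_{j-1})-t$. Then $\mu(z_j)\ge(\mu(z_{j-1})-t)/2-t$, so we can take as many steps as we wish when $K$ is large.

More than $t$ members of $\mathcal X$ avoid $U_{z_{j-1}}$ and meet $U_{z_j}$. One of them avoids the bag of $z_j$, and hence avoids $W_{z_j}$. So the separations $(U_{z_j},W_{z_j})$ form a sweep.

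We now show, by induction on $p$, that a sufficiently long sweep of order at most $p$ yields a linked one of length $n$ and order at most $p$. The case $p=0$ is trivial. Otherwise, split the indices into disjoint intervals $[j,j+n]$. If for one of them $H[W_j\cap U_{j+n}]$ contains $p$ disjoint paths from $Y_j$ to $Y_{j+n}$, that interval is linked.

If not, Menger's theorem gives, for each interval, a separation $(U',W')$ of that subgraph with $Y_j\subseteq U'$, $Y_{j+n}\subseteq W'$ and $|U'\cap W'|<p$. Then $(U_j\cup U',\,W'\cup W_{j+n})$ is a separation of $H$ with the same separator, lying between the two ends of the interval. These separations form a long sweep of order at most $p-1$. ∎

### 5.3. Pumping

A *$p$-boundaried graph* is a graph with a tuple of $p$ distinct vertices. The graph $L\cdot T$ is obtained by identifying the two tuples and keeping all edges. Write $L\sim L'$ if $L\cdot T\in\mathcal C\Leftrightarrow L'\cdot T\in\mathcal C$ for all $T$.

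**Fact 5.3 (Finite index; [RS20], [CE]).** *The class $\mathcal C$ has finitely many excluded minors, and is thus definable in monadic second-order logic. For each $p$, the relation $\sim$ has finitely many classes, and a bound on their number is computable from $p$ and the excluded minors.*

**Lemma 5.4 (Extracting a chain).** *For all $t,s$ there is $K$ with the following property. Let $H\in\mathcal C$ have treewidth less than $t$, and let $|S|\le s$. Let $\mathcal X$ consist of $K$ disjoint connected sets in $H-S$, with $H\oplus_SX\notin\mathcal C$ for every $X\in\mathcal X$. Then $\mathcal C$ has a bad chain whose apices are the neighbours in $S$ of some $X\in\mathcal X$.*

*Proof.* Take a long linked sweep of $H-S$. Add $S$ to both sides of each separation, and add its vertices as one-vertex paths. The resulting sweep of $H$ has order $p\le t+s$. Enumerate each separator according to the $p$ paths.

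By Fact 5.3, there are $j<k$ with $H[U_j]\sim H[U_k]$. Put
$$L=H[U_j],\qquad Z=H[W_j\cap U_k],\qquad T=H[W_k],$$
where $Z$ has the two boundaries $Y_j$ and $Y_k$. We have $L\cdot Z\sim L$ and $L\cdot Z\cdot T=H$. Hence
$$L\cdot Z^n\cdot T\in\mathcal C\quad\text{for all }n. \tag{1}$$

Choose $X\in\mathcal X$ disjoint from $U_j\cup W_k$. Let $T'$ be $T$ with a copy of $X$, attached to $S$ as in $H$. Since $L\cdot Z\cdot T'=H\oplus_SX$, we get
$$L\cdot T'\notin\mathcal C. \tag{2}$$

Let $P_1,\dots,P_p$ be the subpaths from $Y_j$ to $Y_k$, numbered so that $P_1,\dots,P_w$ are those meeting $X$. If $w=0$, contracting all $P_i$ exhibits $L\cdot T'$ as a minor of $H$, contrary to (2). So $w\ge1$.

Let $B$ be the union of $H[X]$ and the interiors of $P_1,\dots,P_w$, with these interiors as rails. It is connected. Attach it to $S$ by the edges of $H$ between $X$ and $S$. Form $G$ from $L\uplus T$ by identifying the two ends of $P_i$ for $i>w$, and joining them by an edge for $i\le w$. These new edges form $M$.

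The graph $G_n$ is a minor of $L\cdot Z^n\cdot T$. Indeed, keep $B$ in each copy of $Z$, contract the paths $P_i$ with $i>w$, and suppress the vertices where consecutive copies of the other paths meet. So $G_n\in\mathcal C$ by (1). Contracting $M$ in $G^+$ gives a supergraph of $L\cdot T'$, so $G^+\notin\mathcal C$ by (2). ∎

### 5.4. Chains without apices

When $S=\emptyset$ we can remove the bound on treewidth. We use the following form of the irrelevant vertex technique of [RS13]. It combines the flat wall theorem with the existence of an irrelevant subwall, proved in [BST, Section 5]; see also [SST, Section 3.2]. It is needed only for Theorem 1.2(1) on classes of unbounded treewidth.

**Fact 5.5 (Irrelevant wall).** *For all graphs $F,F'$ and every $q$ there is $t$ with the following property. If an $F$-minor-free graph $H$ has treewidth at least $t$ and has $F'$ as a minor, then $H$ contains a wall $\Omega$ of height at least $q$ such that $F'$ is a minor of $H-V(\Omega)$.*

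**Lemma 5.6 (Duplication).** *If $\mathcal C$ is proper and has no bad chain without apices, then there is $K$ such that, among any $K$ disjoint connected sets in a graph $H\in\mathcal C$, some $X$ satisfies $H\uplus H[X]\in\mathcal C$.*

*Proof.* For bounded treewidth this is Lemma 5.4. In general, suppose that it fails for arbitrarily large $K$. Each failure $H\uplus H[X]\notin\mathcal C$ yields an excluded minor $F'\uplus F''$, where $F'$ is a minor of $H$ and $F''$ is a minor of $H[X]$.

There are finitely many such pairs. So one pair $(F',F'')$ has the following property for every $K$: some $H\in\mathcal C$ has $F'$ as a minor and contains disjoint connected subgraphs $Z_1,\dots,Z_K$, each with $F''$ as a minor. Choose $H$ minimal under taking subgraphs. We may take each $Z_i$ to be a tree with at most $|E(F'')|$ further edges, so that its treewidth is at most $|E(F'')|+1$.

Choose $q$ so that walls of height at least $q$ have larger treewidth than this, and take $t$ from Fact 5.5. It does not depend on $K$. If $H$ had treewidth at least $t$, we would obtain a wall $\Omega$ with $F'$ a minor of $H-V(\Omega)$. By minimality of $H$, every edge of $\Omega$ would lie in some $Z_i$. Being connected, $\Omega$ would lie in a single $Z_i$, which is impossible.

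So $H$ has treewidth less than $t$. Each $H\uplus H[V(Z_i)]$ has $F'\uplus F''$ as a minor. For large $K$, Lemma 5.4 gives a bad chain without apices, a contradiction. ∎

## 6. The Łoś–Tarski Theorem on minor-closed classes

### 6.1. The classification

**Fact 6.1 (Scattered sets; [ADK]).** *For every $t$ there is $s$ such that, for all $d$ and $m$, every sufficiently large graph $H$ of treewidth less than $t$ has a set $S$ of at most $s$ vertices for which $H-S$ has $m$ vertices at pairwise distance greater than $d$.*

*Proof of Theorem 1.2.* Let $\mathcal D$ be either $\mathcal C$ or $\mathcal C_\sigma$. It is hereditary, and for $A\in\mathcal D$ we have $A\oplus_SX\in\mathcal D$ whenever $\Gamma(A)\oplus_SX\in\mathcal C$. We prove the positive statements for $\mathcal D$. We use repeatedly that a shortest path of length $K(2r+1)$ carries the centres of $K$ disjoint full balls of radius $r$.

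(1) If there is no bad chain without apices, Lemma 5.6 shows that $\mathcal D$ is duplicable. Duplicable hereditary classes are localisable by Theorem 1.1.

If there is such a chain, take $\varphi$ and $H_n$ from Lemma 4.1. The minimal models inside the $H_n$ have bounded degree and unbounded size. They lie in no single $\operatorname{Balls}(\mathcal C,r,k)$, so $\mathcal C$ is not localisable.

(2) If there is a bad chain with apices, the models $H_n$ of Lemma 4.1 lie in one $\operatorname{Balls}(\mathcal C,r,k)$. By Lemma 2.2(b), preservation fails over that class.

Suppose that there is none. By Lemma 5.1, the graphs of $\mathcal C$ have treewidth less than some $t$. Let $\varphi$ be preserved over $\operatorname{Balls}(\mathcal D,r,k)$. By Lemma 2.2(a) and Fact 2.1, it suffices to bound the size of the minimal models of $\varphi^{r,k}$ in $\mathcal D$. Each of them has the form $A=N_A(\bar a,r)$ with $|\bar a|=k$.

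Take $s$ from Fact 6.1, $K$ from Lemma 5.4, and $R\ge r$ from Lemma 3.1 for $s$ and the rank of $\varphi^{r,k}$. Let $|S|\le s$, and suppose that $\Gamma(A)-S$ has a shortest path of length $D=(K+k)(2R+1)$. Then it has $K$ disjoint full balls of radius $R$ that avoid $\bar a$.

The centre of each ball is joined to $\bar a$ in $\Gamma(A)$ by a path of length at most $r$. This path must enter $S$, so the ball has a neighbour in $S$. By Corollary 3.2, each of these balls $X$ satisfies $\Gamma(A)\oplus_SX\notin\mathcal C$. Lemma 5.4 now produces a bad chain with apices, a contradiction.

Hence, whenever $|S|\le s$, the graph $\Gamma(A)-S$ has at most $R$ components, each of diameter less than $D$. Fact 6.1, with $d=D$ and $m=R+1$, bounds $|A|$.

(3) Preservation under extensions implies localisability, and it implies local preservation by Lemma 2.2(a). By (1) and (2), it therefore excludes all bad chains. Conversely, without bad chains $\mathcal D$ is duplicable and satisfies preservation locally, so Theorem 1.1 applies. ∎

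### 6.2. Decidability

*Proof of Theorem 1.3.* If $\mathcal F$ has no planar member, the class $\mathcal C$ contains all planar graphs. The answer is then negative, by Theorem 1.2 or, when $\mathcal F=\emptyset$, by [CF]. Otherwise the grid theorem gives a computable $t$ such that $\mathcal C$ has treewidth less than $t$. We must decide whether there is a bad chain.

In a bad chain, $G_n$ has $K_{|S|,n}$ as a minor, so $|S|<t$. In $G_w$, take the $w$ paths formed by consecutive rails and the $w$ copies of $B$. The unions of one path with one copy form a bramble of order at least $w$, so $w\le t$. Since $G$ and $B$ lie in $\mathcal C$, the graph $G^+$ has treewidth less than $2t$.

Fix $|S|$ and $w$. Let $L_j$ consist of $G-M$ and the first $j$ copies of $B$, with boundary $S$, $(v_i)_i$ and $(b_i^j)_i$. Fact 5.3 gives a computable $n_0$ such that $L_j\sim L_k$ for some $1\le j<k\le n_0$. Membership of $G_n$ in $\mathcal C$ is then periodic from $j$ onwards. As $G_n$ is a minor of $G_{n+1}$, the condition $G_{n_0}\in\mathcal C$ implies that all $G_n$ lie in $\mathcal C$.

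Represent a chain by $G^+$, with a predicate for $V(B)$ and constants for the apices and all $u_i,v_i,a_i,b_i$. Being a chain is expressible in monadic second-order logic, and $G_{n_0}$ is obtained from this structure by a monadic second-order transduction. So "$G_{n_0}\in\mathcal C$ and $G^+\notin\mathcal C$" is expressed by a computable sentence of that logic. Satisfiability of such sentences over structures of treewidth less than $2t$ is decidable [CE]. ∎

### 6.3. Examples

**Example 6.2 (Pathwidth).** *For $k\ge2$, preservation under extensions fails on the graphs of pathwidth at most $k$.*

*Proof.* Let $S$ be a clique on $k-1$ vertices, and let $M$ be an edge $uv$ whose ends are adjacent to all of $S$. Complete $G$ by adding disjoint $(k+1)$-cliques $T_u\ni u$ and $T_v\ni v$ outside $S$. Let $B$ be an edge, serving as its own rail, whose ends are adjacent to all of $S$.

The graph $G_n$ has a path decomposition of width $k$. Its bags are $T_u$, then $S$ together with each successive edge of the path from $u$ to $v$, then $T_v$.

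In $G^+$, the sets $T_u$, $T_v$ and $S\cup V(B)$ are disjoint $(k+1)$-cliques, any two of which are joined by an edge. In a path decomposition of width $k$, each would be a bag, and the middle one would separate the other two. So the chain is bad. ∎

**Example 6.3 (Feedback vertex sets).** *Preservation under extensions holds on the graphs with a feedback vertex set of size at most $k$.*

*Proof.* Consider a chain, and let $Z$ be such a set in $G_{2k+2}$. Two consecutive copies of $B$ avoid $Z$. Hence $B$ is a tree. Also $S\subseteq Z$, since an apex outside $Z$ would close a cycle through these two copies. So $Z$ remains a feedback vertex set after we attach a further copy of $B$ to $S$. The resulting graph has $G^+$ as a minor, and the chain is not bad. ∎

## 7. Concluding Remarks

One duplicable ball is enough for the local-to-global principle on every hereditary class, and on minor-closed classes nothing less will do. We do not obtain an exact criterion for all hereditary classes. In fact, duplicability stops being necessary already for classes closed under subgraphs.

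To see this, take the class of linear forests, cycles, and disjoint unions of an even cycle with a linear forest. Odd cycles show that it is not duplicable. For any sentence preserved under extensions, Corollary 3.2 bounds the size of all minimal models other than odd cycles. If a long odd cycle is a model, then so is a long even cycle, since first-order logic of a given rank cannot tell them apart. The even cycle contains a linear forest of bounded size that is a model, and this forest embeds in the odd cycle. Thus preservation under extensions holds.

A criterion for all hereditary classes must therefore take account of which structures first-order logic can distinguish. Finding a useful one remains open.
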